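# Scaling function of the butterfly effect in a classical spin liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a classical Heisenberg spin liquid on the kagome lattice give a Lyapunov exponent $\mu\sim T^{0.48}$ and a butterfly speed $v_b\sim T^{0.23}$. We embed this magnet in a family of disorder-free models and solve its precessional dynamics at large coordination number and low temperature. The out-of-time-ordered correlator is obtained in closed form. It gives $\mu=\sqrt{3JT}$ and $v_b^2=3\sqrt3\,D\mu$, where the spin-diffusion constant $D$ is computed separately and is independent of $T$. The exponents in this limit are thus $1/2$ and $1/4$, and the velocity-dependent Lyapunov exponent is not of the form used in earlier fits. For the original model we prove a bound on the sum of the positive Lyapunov exponents per site that is uniform in system size and vanishes with $T$.

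***Introduction:*** In a chaotic many-body system, a small local disturbance grows at a rate $\mu$ and invades its surroundings at a speed $v_b$. Both are measured by out-of-time-ordered correlators (OTOCs), whose classical form compares two copies of the system [1]. A quantum bound on $\mu$ [2] and the proposed relation $D\sim v_b^2/\mu$ [3] have made their temperature dependence a central question.

Bilitewski, Bhattacharjee and Moessner [4] addressed it numerically in a kagome magnet that stays disordered down to $T=0$. They found $\mu\sim T^{0.48}$, $v_b\sim T^{0.23}$, a constant $D$ and a spin relaxation rate $\kappa\sim T$.

The last two laws are understood. Moessner and Chalker [5] separated fast spin waves from a slow drift among ground states and obtained $\kappa\sim T$. Wang and Wan [6] explained the finite $D$ by the motion of these waves through frozen spins. Langevin models [4,7] reproduce both laws with a free rate constant.

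Less is known about the chaos exponents. Square-root laws have been discussed for semiclassical systems [8] and thermalised fluids [9], and mode-coupling theories treat magnets with long-lived magnons [10,11]. Ref. [10] also explains how diffusion and exponential growth combine into a ballistic front. To our knowledge, neither $\mu$ nor $v_b$ has been derived from the equations of motion of a classical spin liquid.

Here we derive all four laws, with their coefficients, together with the full space-time profile of the OTOC. We use the separation of time scales of Ref. [5] and a ladder summation of the kind developed for quantum OTOCs [12]. The calculation is controlled by a large coordination number, a limit used before for spins at infinite temperature and for dissipative frustrated magnets [13].

***Model:*** Place $n$ clusters on each hexagon of the kagome lattice. For every pair of clusters $\alpha,\beta$ on adjacent hexagons, place a unit spin $\mathbf S_{\alpha\beta}=\mathbf S_{\beta\alpha}$ on the shared site. Each cluster then contains $z=6n$ spins, and

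$$H=\frac J2\sum_\alpha \mathbf L_\alpha^2,\qquad \mathbf L_\alpha=\sum_\beta\mathbf S_{\alpha\beta},\qquad J>0. \tag{1}$$

The case $n=1$ is the $\mathbb Z_2$ spin liquid of Refs. [4,14]. For every $n$, precession gives

$$\dot{\mathbf S}_{\alpha\beta}=J(\mathbf L_\alpha+\mathbf L_\beta)\times\mathbf S_{\alpha\beta},\qquad \dot{\mathbf L}_\alpha=J\sum_\beta \mathbf L_\beta\times\mathbf S_{\alpha\beta}\equiv(M\mathbf L)_\alpha . \tag{2}$$

The spin-wave matrix $M$ is real and antisymmetric. Adjacent hexagon centres are a distance $a$ apart.

***Limits:*** The spin-wave frequency scale and the small parameter are

$$\Omega=J\sqrt{2z/3},\qquad \epsilon\simeq\sqrt{JT}/\Omega .$$

We linearise in the perturbation, take $n\to\infty$ at fixed $\epsilon$, and then take $\epsilon\to0$. For the OTOC, the last limit is taken at fixed $\mu t$ and $\mu r^2/D$.

Eqs. (3)–(7) are the leading terms of this expansion and are derived in the Supplemental Material. As is usual for large-$n$ solutions, the omitted terms are controlled by power counting rather than by rigorous remainder estimates. The theorem for $n=1$ is rigorous.

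***Temperature dependence of spin correlations:*** The spin autocorrelation decays as $e^{-\kappa t}$ and the magnetisation diffuses, with

$$\kappa=\frac{4JT}{\Omega}=\frac{2T}{\sqrt n},\qquad D=\frac{\Omega a^2}{2}=\sqrt n\,Ja^2 . \tag{3}$$

***OTOC:*** Displace one spin at the origin by a small amount $\Delta$. Let $\mathcal D(\mathbf r,t)$ be the thermal average of $\frac12\sum|\delta\mathbf S|^2$ per unit area. For $n=1$ this is the decorrelator of Ref. [4] times the density of sites. We find

$$\partial_t\mathcal D=\mathcal E,\qquad \partial_t\mathcal E=D\nabla^2\mathcal E+4\mu^2\mathcal D, \tag{4}$$

with $\mathcal D=0$ and $\mathcal E=2\Omega\Delta^2\delta(\mathbf r)$ initially. The constant $D$ is the one in Eq. (3).

The field $\mathcal D$ measures how far apart the copies are on the ground-state manifold, and it does not diffuse. The field $\mathcal E$ measures the difference between their spin waves near zero frequency. This difference drives the ground states apart. In turn, different ground states scatter the thermal spin waves differently, which feeds $\mathcal E$ at a rate proportional to $T$. Only one of the two steps carries a factor of $T$, so $\mu\propto\sqrt T$ although $\kappa\propto T$.

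For $r>0$ the solution is

$$\mathcal D(\mathbf r,t)=2\Omega\Delta^2\int_0^t d\tau\,\frac{e^{-r^2/4D\tau}}{4\pi D\tau}\,I_0\!\left(4\mu\sqrt{\tau(t-\tau)}\right), \tag{5}$$

where $I_0$ is a modified Bessel function. Its spatial integral is $(\Omega\Delta^2/\mu)\sinh2\mu t$, so linear growth precedes the exponential regime.

***Lyapunov exponent and butterfly speed:*** The central result is

$$\boxed{\;\mu=\sqrt{3JT},\qquad v_b^2=3\sqrt3\,D\mu,\qquad v_b=3a\,(nJ^3T)^{1/4}.\;} \tag{6}$$

The scaling relation $D\sim v_b^2/\mu$ becomes an equality with a fixed coefficient.

The derivation uses only that each spin belongs to two clusters, and that the vectors to neighbouring clusters have zero mean and an isotropic second moment. The first two equalities therefore hold also for the large-$n$ nearest-neighbour kagome and pyrochlore antiferromagnets, with $D=\Omega a^2/d$ in $d$ dimensions.

***Shape of the wavefront:*** Along a ray $r=vt$, Eq. (5) grows as $e^{2\lambda(v)t}$, where

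$$\frac{\lambda(v)}{\mu}=\max_{0<f<1}\left[2\sqrt{f(1-f)}-\frac{3\sqrt3}{8f}\,\frac{v^2}{v_b^2}\right]. \tag{7}$$

The front is circular, as observed in Ref. [4]. That work fitted $\lambda=\mu[1-(v/v_b)^\nu]$, but no single $\nu$ reproduces Eq. (7). The local exponent $d\ln(\mu-\lambda)/d\ln v$ is $2$ as $v\to0$ and $\sqrt3$ at the front. This is consistent with the drift of the fitted value from $2$ to about $1.9$ on cooling [4]. A single field that grows and diffuses would instead give $\nu=2$ and $v_b^2=8D\mu$.

***Bound for the original model:*** For $n=1$ and $N$ hexagons with periodic boundaries, let $h$ be the thermally averaged sum of the positive Lyapunov exponents, divided by $N$. Let $\rho$ be the thermally averaged, normalised distribution of eigenvalues of $iM$. Set $J=1$.

**Theorem.** *There is a constant $C$, independent of $N$ and $T$, such that for all $0<\eta\le3$*

$$h\le C\left[\eta^2\int\frac{\rho(d\omega)}{\sqrt{\omega^2+\eta^2}}+\frac1\eta\Big\langle|\mathbf L_\alpha|\,\mathbf 1\big(|\mathbf L_\alpha|>\eta^2\big)\Big\rangle\right]. \tag{8}$$

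*In particular, $h\le C'[T\ln(4/T)]^{1/4}$ for $T\le1$, with $C'$ independent of $N$ and $T$.*

The right-hand side of Eq. (8) contains only static averages. Suppose that $\langle e^{c\mathbf L_\alpha^2/T}\rangle$ is bounded for some $c>0$, and that $\rho([-\omega,\omega])/\omega$ is at most a power of $\ln(1/T)$ for $\omega\ge T^{1/4}$. Choosing $\eta^4$ to be a large multiple of $T\ln(1/T)$ then gives $h\lesssim\sqrt T$ up to logarithms. We have not proved these two static properties. The theorem also gives no size-independent bound on the single largest exponent.

***Outlook:*** The exact asymptotics at $n=1$ remain open, but Eq. (6) suggests a reason why the measured exponents lie slightly below $1/2$ and $1/4$.

In our solution, $\mu/\sqrt T$ is proportional to the spin-wave density of states at zero frequency. The matrix $iM$ belongs to symmetry class D. In two dimensions, interference then adds $(4\pi^2D)^{-1}\ln(\Omega/\omega)$ to the density of states per unit area [15], whose large-$n$ value is $\sqrt3\,n/\pi D$. Setting $\omega\sim\mu$ lowers the effective exponent of $\mu$ by $1/(8\sqrt3\pi n)$. At $n=1$ and fixed $D$, this gives $0.477$ for $\mu$ and $0.239$ for $v_b$. This is only an estimate, since we have not computed the other $1/n$ terms.

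For spins of length $S$, all rates are divided by $\hbar S$. The growth rate $2\mu$ would exceed the quantum bound $2\pi T/\hbar$ below $T=3J/\pi^2S^2$. Quantising Eq. (1) at large $n$ offers a controlled way to study how the bound is restored.

## References

1. A. Das *et al.*, Phys. Rev. Lett. **121**, 024101 (2018).
2. J. Maldacena, S. H. Shenker and D. Stanford, JHEP **08** (2016) 106.
3. M. Blake, Phys. Rev. Lett. **117**, 091601 (2016).
4. T. Bilitewski, S. Bhattacharjee and R. Moessner, Phys. Rev. Lett. **121**, 250602 (2018); arXiv:1808.02054.
5. R. Moessner and J. T. Chalker, Phys. Rev. B **58**, 12049 (1998).
6. Y. Wang and Y. Wan, arXiv:2012.14565.
7. P. H. Conlon and J. T. Chalker, Phys. Rev. Lett. **102**, 237206 (2009).
8. J. Kurchan, arXiv:1612.01278.
9. S. D. Murugan, D. Kumar, S. Bhattacharjee and S. S. Ray, Phys. Rev. Lett. **127**, 124501 (2021).
10. T. Bilitewski, S. Bhattacharjee and R. Moessner, arXiv:2011.04700.
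11. S. Ruidas, S. Roy, S. Bhattacharjee and R. Moessner, arXiv:2601.05238.
12. D. Stanford, JHEP **10** (2016) 009; A. A. Patel, D. Chowdhury, S. Sachdev and B. Swingle, Phys. Rev. X **7**, 031047 (2017).
13. T. Gräßer *et al.*, arXiv:2107.07821; A. Mauri and M. I. Katsnelson, arXiv:2311.09124.
14. J. Rehn, A. Sen and R. Moessner, Phys. Rev. Lett. **118**, 047201 (2017).
15. T. Senthil and M. P. A. Fisher, Phys. Rev. B **61**, 9690 (2000); A. Mildenberger, F. Evers, A. D. Mirlin and J. T. Chalker, Phys. Rev. B **75**, 245321 (2007).

---

# Supplemental Material

## I. Equilibrium dynamics at large $n$

***Gibbs state:*** Regard the clusters as vertices of a graph and the spins as its bonds. Decoupling Eq. (1) with fields $\boldsymbol\varphi_\alpha$ and integrating out the spins gives the weight

$$e^{-T\sum_\alpha\boldsymbol\varphi_\alpha^2/2J}\prod_{\langle\alpha\beta\rangle}\frac{\sin|\boldsymbol\varphi_\alpha+\boldsymbol\varphi_\beta|}{|\boldsymbol\varphi_\alpha+\boldsymbol\varphi_\beta|}.$$

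Since $\varphi=O(z^{-1/2})$, this is Gaussian at large $z$, with kernel $T/J+(z+\mathcal A)/3$. The adjacency matrix $\mathcal A$ annihilates all but one of the $n$ modes per hexagon. Any fixed set of the $\mathbf L_\alpha$ therefore become independent Gaussians, with variance $\vartheta=(J/T+3/z)^{-1}$ per component. Given $\varphi$, the spins are independent and uniform up to a bias $O(z^{-1/2})$.

Measure time in units of $1/\Omega$ and define

$$\mathbf x_\alpha=\mathbf L_\alpha/\sqrt\vartheta,\qquad \boldsymbol\sigma_{\alpha\beta}=\sqrt{3/2z}\;\mathbf S_{\alpha\beta},\qquad \epsilon^2=3\vartheta/2z .$$

For small $\epsilon$ we have $\vartheta\simeq T/J$. The exact equations become

$$\dot{\mathbf x}_\alpha=\sum_\beta\mathbf x_\beta\times\boldsymbol\sigma_{\alpha\beta},\qquad \dot{\boldsymbol\sigma}_{\alpha\beta}=\epsilon(\mathbf x_\alpha+\mathbf x_\beta)\times\boldsymbol\sigma_{\alpha\beta},\qquad \sum_\beta\boldsymbol\sigma_{\alpha\beta}=\epsilon\mathbf x_\alpha. \tag{S1}$$

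We write $\boldsymbol\sigma$ for $\boldsymbol\sigma_{\alpha\beta}$. At large $z$, $\sum_\beta\boldsymbol\sigma\boldsymbol\sigma^T=\frac12\mathbb 1$, and hence $\sum_\beta(\mathbf b\times\boldsymbol\sigma)\times\boldsymbol\sigma=-\mathbf b$ for any vector $\mathbf b$.

***Tree expansion:*** Iterating Eq. (S1) expresses a correlation function as a sum over connected subgraphs. Each new vertex supplies a factor $z$. A bond costs $1/z$ if it occurs twice, or once through its thermal bias, and is smaller if it occurs more often. Only trees therefore survive as $n\to\infty$.

The value of a tree does not depend on its embedding. Summing over embeddings gives each bond an independent displacement $\mathbf d$, uniform over the six neighbour vectors.

***Frozen spins:*** At $\epsilon=0$, let $G(t)$ be the local response of $\mathbf x_\alpha$ to an impulse. Let $\mathbf x^c_\beta$ be the motion of a neighbour with $\alpha$ removed, and let $*$ denote causal convolution. Then

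$$\mathbf x_\beta=\mathbf x_\beta^c+G*(\mathbf x_\alpha\times\boldsymbol\sigma),\qquad \dot{\mathbf x}_\alpha=\sum_\beta\mathbf x^c_\beta\times\boldsymbol\sigma-G*\mathbf x_\alpha .$$

The Laplace transform obeys

$$\hat G=\frac1{s+\hat G},\qquad \hat G(s)=\frac{\sqrt{s^2+4}-s}{2}=1-\frac s2+\dots \tag{S2}$$

Thus $\int_0^\infty G=1$, and $G$ has an oscillating $t^{-3/2}$ tail. Since the initial $\mathbf x$ are independent, $G(|t|)$ is also the autocorrelation of each component of $\mathbf x_\alpha$.

We also need the matrices

$$X_\alpha=\sum_\beta\mathbf x_\beta\boldsymbol\sigma^T,\qquad \Xi_\alpha=(\operatorname{tr}X_\alpha)\mathbb 1-\tfrac12(X_\alpha+X_\alpha^T).$$

The part of $X_\alpha$ built from $\mathbf x^c$ has nine independent Gaussian entries, each with correlator $G/2$. Only its antisymmetric part drives $\mathbf x_\alpha$, and the reaction of $\mathbf x_\alpha$ on $X_\alpha$ is antisymmetric too. So $\Xi_\alpha$ is Gaussian and independent of $\mathbf x_\alpha$, with

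$$\langle\Xi_\alpha(t)\,\Xi_\alpha(0)\rangle=\tfrac12(3-2+2)\,G(|t|)\,\mathbb 1=\tfrac32G(|t|)\,\mathbb 1. \tag{S3}$$

***Autocorrelation:*** Each spin precesses in a weak field with correlator $2\epsilon^2G(|t|)$ per component. It undergoes rotational diffusion with constant $2\epsilon^2\int_0^\infty G=2\epsilon^2$. A vector relaxes at twice this rate, so $\kappa=4\epsilon^2$.

***Diffusion:*** By Eq. (S1), $\dot{\mathbf x}_\alpha=\sum_\beta\mathbf j_{\alpha\beta}$ with $\mathbf j_{\alpha\beta}=(\mathbf x_\beta-\mathbf x_\alpha)\times\boldsymbol\sigma$. In the Green–Kubo formula, terms with two different bonds vanish because their displacements are independent with zero mean.

A single bond has $\langle\mathbf j(t)\cdot\mathbf j(0)\rangle=6G(t)/z$. There are $z/2$ bonds per cluster, the mean of $d_x^2$ is $a^2/2$, and $\langle\mathbf x_\alpha^2\rangle=3$. Hence

$$D=\frac13\cdot\frac z2\cdot\frac{a^2}2\cdot\frac6z=\frac{a^2}2 .$$

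***Absence of slow tails:*** A component of $\mathbf x$ or $\mathbf j$ of relative size $\epsilon$ that lasted a time $1/\kappa$ would change these results. Such a component would be a function of the spins alone, given by a sum over trees.

A terminal bond that occurs twice averages to a constant. One that occurs once sums to $\epsilon\mathbf x$ and is of higher order. Removing terminal bonds in turn leaves a constant vector for $\mathbf x_\alpha$, which vanishes by isotropy. For $\mathbf j_{\alpha\beta}$ it leaves a multiple of $\boldsymbol\sigma_{\alpha\beta}$, which vanishes because $\mathbf j$ is odd under $\alpha\leftrightarrow\beta$. Restoring $\Omega$ now gives Eq. (3).

## II. Butterfly effect at large $n$

### A. Linearised equations

Let $\mathbf y_\alpha=\delta\mathbf x_\alpha$. On every bond except the one initially perturbed, the Jacobi identity shows that the linearised spin equation is solved by

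$$\delta\boldsymbol\sigma=(\boldsymbol\psi_\alpha+\boldsymbol\psi_\beta+\boldsymbol\chi_{\alpha\beta})\times\boldsymbol\sigma,$$

$$\dot{\boldsymbol\psi}_\alpha=\epsilon\mathbf y_\alpha,\qquad \dot{\boldsymbol\chi}_{\alpha\beta}=\epsilon(\mathbf x_\alpha+\mathbf x_\beta)\times(\boldsymbol\psi_\alpha+\boldsymbol\psi_\beta+\boldsymbol\chi_{\alpha\beta}), \tag{S4}$$

with zero initial values. The remaining equation is $\dot{\mathbf y}_\alpha=\sum_\beta(\mathbf y_\beta\times\boldsymbol\sigma+\mathbf x_\beta\times\delta\boldsymbol\sigma)$.

Define the symmetric matrix $Q(\mathbf x,\boldsymbol\psi)=\frac12(\boldsymbol\psi\mathbf x^T+\mathbf x\boldsymbol\psi^T)-(\mathbf x\cdot\boldsymbol\psi)\mathbb 1$, and put $Q_\beta=Q(\mathbf x_\beta,\boldsymbol\psi_\beta)$. Expanding the triple products gives

$$\mathbf x_\beta\times(\boldsymbol\psi_\beta\times\boldsymbol\sigma)=\tfrac12(\mathbf x_\beta\times\boldsymbol\psi_\beta)\times\boldsymbol\sigma+Q_\beta\boldsymbol\sigma,$$

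$$\sum_\beta\mathbf x_\beta\times(\boldsymbol\psi_\alpha\times\boldsymbol\sigma)=\tfrac12\boldsymbol\psi_\alpha\times\dot{\mathbf x}_\alpha+\Xi_\alpha\boldsymbol\psi_\alpha .$$

The variable $\mathbf p_\alpha=\mathbf y_\alpha-\frac12\boldsymbol\psi_\alpha\times\mathbf x_\alpha$ absorbs the first term on each right-hand side. It obeys

$$\dot{\mathbf p}_\alpha=\sum_\beta\left(\mathbf p_\beta\times\boldsymbol\sigma+Q_\beta\boldsymbol\sigma\right)+\Xi_\alpha\boldsymbol\psi_\alpha+\sum_\beta\mathbf x_\beta\times(\boldsymbol\chi_{\alpha\beta}\times\boldsymbol\sigma)-\frac\epsilon2\,\mathbf y_\alpha\times\mathbf x_\alpha . \tag{S5}$$

The perturbed spin gives its two clusters an impulse of total weight $F=\sum_\alpha|\mathbf p_\alpha(0)|^2=2\Delta^2/\vartheta$. The force it exerts afterwards has relative weight $\epsilon^2t$, which is negligible for $t\sim1/\epsilon$.

### B. Paths and power counting

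In $\langle\mathbf p_\alpha(t)\cdot\mathbf p_\alpha(t')\rangle$, each factor contains a chain of bonds from the perturbed spin to $\alpha$. On a tree the two chains coincide. Each bond of this path then occurs twice and cannot occur again. The thermal fields of different clusters on the path are therefore independent.

Let $Y_j(t,t')$ be the contribution of paths of length $j$, summed over endpoints. Define $\Psi_j(t,t')$ in the same way for $\boldsymbol\psi$. Hats on two-time functions denote Laplace transforms in $s,s'$.

At $\epsilon=0$ one step is $\mathbf p_\beta=G*(\mathbf p_\alpha\times\boldsymbol\sigma)$. It multiplies $\hat Y$ by $\hat G(s)\hat G(s')=1-(s+s')/2+\dots$. We are interested in $s,s'\sim\epsilon$, so we need every correction of order $\epsilon$ to one step. We take $Y$ to be short-ranged in $t-t'$, as it is at $\epsilon=0$, and verify this in Sec. D.

Each power of $\epsilon$ brings one thermal field and at most one time integration. The integration is either the one in $\boldsymbol\psi$ or the one in the angle $\boldsymbol\phi_\alpha=\epsilon\int_0^t\mathbf x_\alpha$ through which the spins rotate. Odd orders vanish by the symmetry $(\mathbf x,\mathbf y,\epsilon)\to-(\mathbf x,\mathbf y,\epsilon)$.

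At order $\epsilon^{2k}$, each of the $k$ contractions confines one time difference, so the term is at most of order $(\epsilon^2/s)^k$. Only terms of order $\epsilon^2/s$ are needed. In them we may use the $\epsilon=0$ correlators, provided we keep the $O(\epsilon)$ mean of $\Xi$. There are four cases.

**(a) Two rotations.** A bond then enters through $\langle\boldsymbol\sigma(t)\boldsymbol\sigma(t')^T\rangle$, which involves only $\boldsymbol\phi(t)-\boldsymbol\phi(t')$. The interval is confined by $Y$ on the path and by $G$ on side branches. Their oscillating tails give no singularity at small $s$. These terms are $O(\epsilon^2)$.

**(b) A rotation at time $t$ in one factor and a $\psi$ term at time $t'$ in the other.** This gives $\langle\phi(t)x(t')\rangle\langle p(t)\psi(t')\rangle$. The first average vanishes for $t'-t\gg1$ and the second for $t-t'\gg1$. These terms are also $O(\epsilon^2)$.

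**(c) A $\psi$ term in each factor.** The forces $\Xi\boldsymbol\psi$ and $Q\boldsymbol\sigma$ are independent. For fixed $\boldsymbol\psi$ we have $\langle\operatorname{tr}Q^2\rangle=3\boldsymbol\psi^2$. With Eq. (S3) and $\sum_\beta\boldsymbol\sigma\boldsymbol\sigma^T=\frac12\mathbb 1$, each force has the correlator

$$W_j(t,t')=\tfrac32\,G(|t-t'|)\,\Psi_j(t,t'). \tag{S6}$$

The first acts on cluster $j$ of the path and the second on cluster $j+1$.

**(d) Both vertices in the same factor, at least one containing $\psi$.** If the earlier vertex is a rotation, its contraction with the later field confines both integrations. Otherwise the term is a mean force proportional to the slowly varying $\boldsymbol\psi$, which we now compute.

### C. The mean force

Contractions are local and the model is isotropic, so the mean force in Eq. (S5) has the form

$$\epsilon c_0\boldsymbol\psi_\alpha+\epsilon c_1\sum_\beta\boldsymbol\psi_\beta\times\boldsymbol\sigma .$$

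The second term multiplies $M$ by $\zeta=1+c_1\epsilon^2/s$. The local response becomes $\zeta^{-1}\hat G(s/\zeta)$, so the amplitude for one step becomes $\hat G(s/\zeta)=\hat G(s)+O(\epsilon^2)$. Thus $c_1$ drops out. A nonzero $c_0$ would change $\mu$, but we now show that $c_0=0$.

Take $\boldsymbol\psi_\alpha=\boldsymbol\psi$ on one cluster and zero elsewhere. At zeroth order the fast responses are

$$\mathbf p_\alpha=G*(\Xi_\alpha\boldsymbol\psi),\qquad \mathbf p_\beta=G*(\mathbf p_\alpha\times\boldsymbol\sigma+Q_\alpha\boldsymbol\sigma).$$

At first order, $\boldsymbol\sigma$ changes by $(\boldsymbol\phi_\alpha+\boldsymbol\phi_\beta)\times\boldsymbol\sigma$, $\boldsymbol\psi_\alpha$ changes by $\epsilon\int\mathbf y_\alpha$, and $\boldsymbol\chi=(\boldsymbol\phi_\alpha+\boldsymbol\phi_\beta)\times\boldsymbol\psi$.

Let $g(\tau)=\int_0^\tau G$, and let $\mathbf e_k$ be Cartesian unit vectors. For $t\gg1$ the required equal-time averages are

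$$\langle(G*\mathbf x_\alpha)\,\phi_\alpha^k\rangle=\epsilon\,\mathbf e_k\int_0^\infty G\,(1+g)=\tfrac32\epsilon\,\mathbf e_k,$$

$$\langle\mathbf x_\beta\,\phi_\alpha^k\rangle=\epsilon\,(\mathbf e_k\times\boldsymbol\sigma)\int_0^\infty G*G=\epsilon\,\mathbf e_k\times\boldsymbol\sigma,$$

$$\Big\langle\Xi_\alpha\int_0^tG*\Xi_\alpha\Big\rangle=\tfrac32\,\mathbb 1\int_0^\infty G\,(1-g)=\tfrac34\,\mathbb 1 .$$

Five terms of Eq. (S5) contribute.

1. *Rotation of $\boldsymbol\sigma$ in $\mathbf p_\beta\times\boldsymbol\sigma$.* Put $Q_k=Q(\mathbf e_k,\boldsymbol\psi)$, so that $\operatorname{tr}Q_k=-2\psi^k$ and $\sum_kQ_k\mathbf e_k=\boldsymbol\psi$. The term is
$$\tfrac32\epsilon\sum_{\beta,k}(Q_k\boldsymbol\sigma)\times(\mathbf e_k\times\boldsymbol\sigma)=\tfrac34\epsilon\sum_k(\mathbf e_k\operatorname{tr}Q_k-Q_k\mathbf e_k)=-\tfrac94\epsilon\boldsymbol\psi .$$

2. *The mean of $\Xi_\alpha$.* Homogeneity and the constraint in Eq. (S1) give $\langle X_\alpha\rangle=\langle\mathbf x_\beta\sum_{\alpha'}\boldsymbol\sigma_{\alpha'\beta}^T\rangle=\epsilon\mathbb 1$. Hence $\langle\Xi_\alpha\rangle\boldsymbol\psi=2\epsilon\boldsymbol\psi$.

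3. *The change of $\boldsymbol\psi_\alpha$ in $\Xi_\alpha\boldsymbol\psi_\alpha$.* The third average above gives $\frac34\epsilon\boldsymbol\psi$.

4. *The $\chi$ term.* Its $\boldsymbol\phi_\alpha$ part is
$$\epsilon\sum_{\beta,k}(\mathbf e_k\times\boldsymbol\sigma)\times[(\mathbf e_k\times\boldsymbol\psi)\times\boldsymbol\sigma]=\frac\epsilon2\sum_k\mathbf e_k\times(\mathbf e_k\times\boldsymbol\psi)=-\epsilon\boldsymbol\psi .$$

5. *The last term.* It gives $-\frac\epsilon4\langle(\boldsymbol\psi\times\mathbf x_\alpha)\times\mathbf x_\alpha\rangle=\frac12\epsilon\boldsymbol\psi$.

The $\boldsymbol\phi_\beta$ part of item 4 is proportional to $\epsilon\sum_\beta\boldsymbol\sigma=O(\epsilon^2)$. The $\boldsymbol\phi_\beta$ part of item 1 and the term $Q_\beta\boldsymbol\sigma$ need a third power of the same bond, and vanish at large $z$. Therefore

$$c_0=-\tfrac94+2+\tfrac34-1+\tfrac12=0 .$$

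### D. Summing the ladder

Only case (c) remains. Writing $\hat G'=\hat G(s')$, we have

$$\hat Y_0=\hat G\hat G'(F+\hat W_0),\qquad \hat Y_j=\hat G\hat G'(\hat Y_{j-1}+\hat W_{j-1}+\hat W_j).$$

The spatial Fourier transform weights a path by $\gamma^j$, where $\gamma=\frac16\sum_{\mathbf d}e^{i\mathbf q\cdot\mathbf d}\simeq1-q^2a^2/4$. The relevant momenta have $q^2a^2\sim\epsilon$. Put $Y=\sum_j\gamma^jY_j$, and define $\Psi$ and $W$ likewise.

Let $\Lambda=s+s'$ and $\Sigma=\hat G+\hat G'$. Eq. (S2) implies $1/(\hat G\hat G')=1+\Lambda/\Sigma$, so to leading order

$$\hat Y=\frac{\Sigma\,(F+2\hat W)}{\Lambda+(1-\gamma)\Sigma}. \tag{S7}$$

Let $U(t)=\Psi(t,t)$. Since $\Psi$ varies slowly over the range of $G$, Eq. (S6) gives $\hat W=\frac32\Sigma\,\hat U(\Lambda)$. At fixed $\Lambda$, Eq. (S7) then depends on $s-s'$ only through $\Sigma$, which varies on the scale of the bandwidth. This confirms that $Y$ is short-ranged in $t-t'$.

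By Eq. (S4), $\hat\Psi=\epsilon^2\hat Y/ss'$ up to a relative correction $\epsilon^2t$. For small $s,s'$ we have $\Sigma=2$, so $\hat Y$ depends on $\Lambda$ alone. This means that $\Psi(t,t')=U(\min(t,t'))$ with $\Lambda\hat U=\epsilon^2\hat Y$. Thus

$$\Lambda\hat U=\frac{2\epsilon^2(F+6\hat U)}{\Lambda+q^2a^2/2}.$$

The coefficient of $q^2$ equals the spin-diffusion constant of Sec. I.

Each $\boldsymbol\psi_\alpha$ rotates $z$ isotropically distributed spins, so $\mathcal D=\frac12\cdot\frac{2z}3\,U$. Using $F=2\Delta^2/\vartheta$ and $\epsilon^2=3\vartheta/2z$, we obtain

$$\hat{\mathcal D}(\mathbf q,\Lambda)=\frac{2\Delta^2}{\Lambda(\Lambda+Dq^2)-12\epsilon^2}. \tag{S8}$$

This is Eq. (4) with $4\mu^2=12\epsilon^2\Omega^2=12JT$.

### E. The wavefront

Expand Eq. (S8) in powers of $4\mu^2$. The inverse Laplace transform of $[\Lambda(\Lambda+Dq^2)]^{-k-1}$ is

$$\int_0^td\tau\,e^{-Dq^2\tau}\,\frac{[\tau(t-\tau)]^k}{(k!)^2}.$$

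Summing over $k$ and inverting the Fourier transform gives Eq. (5).

For $r=vt$ and $\mu t\gg1$, set $\tau=ft$ and use $\ln I_0(x)\simeq x$. Laplace's method gives

$$\lambda(v)=\max_{0<f<1}\left[2\mu\sqrt{f(1-f)}-\frac{v^2}{8Df}\right].$$

At small $v$ this is $\mu-v^2/4D$, which identifies $\mu$ as the Lyapunov exponent. It is positive precisely when $v^2<16D\mu\max_ff^{3/2}(1-f)^{1/2}$. The maximum is $3\sqrt3/16$, attained at $f=3/4$, which gives Eqs. (6) and (7). At the front, $-v_b\lambda'(v_b)=v_b^2/3D=\sqrt3\,\mu$.

## III. Proof of the theorem

Here $n=J=1$, time is in its original units, and $C$ denotes constants independent of $N$, $T$ and $\eta$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm.

***Tangent equations:*** The variations $u=\delta\mathbf S$ and $\ell=\delta\mathbf L$ obey

$$\dot u=Pu+B\ell,\qquad \dot\ell=M\ell+Ku,$$

where

$$(Pu)_{\alpha\beta}=(\mathbf L_\alpha+\mathbf L_\beta)\times u_{\alpha\beta},\quad (B\ell)_{\alpha\beta}=(\ell_\alpha+\ell_\beta)\times\mathbf S_{\alpha\beta},\quad (Ku)_\alpha=\sum_\beta\mathbf L_\beta\times u_{\alpha\beta}.$$

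Both $\|B\|$ and $\|M\|$ are at most $C$.

Each $V\in\{P,K,\dot M,\dot B\}$ is a sum over $\alpha$ of matrices supported near $\alpha$, with entries $O(|\mathbf L_\alpha|)$. Splitting this sum at $|\mathbf L_\alpha|=\eta^2$ gives $V=V'+V''$, where

$$\|V'\|\le C\eta^2,\qquad \|V''\|_1\le C\Theta,\qquad \Theta=\sum_\alpha|\mathbf L_\alpha|\,\mathbf 1(|\mathbf L_\alpha|>\eta^2). \tag{S9}$$

***Change of variables:*** Let $R=(\eta-M)^{-1}$. Antisymmetry of $M$ gives $\|R\|\le1/\eta$, and we have $\dot R=R\dot MR$. Define

$$g_1=R\ell,\qquad g_2=\eta Rg_1,\qquad w=u+B(g_1+g_2).$$

Put $f_1=R(\dot Mg_1+Ku)$ and $f_2=R\dot Mg_2+\eta Rf_1$. Differentiating, and using $\ell+Mg_1+Mg_2=\eta^2Rg_1$, we find

$$\dot g_1=Mg_1+f_1,\qquad \dot g_2=Mg_2+f_2,$$

$$\dot w=Pu+\dot B(g_1+g_2)+\eta^2BRg_1+B(f_1+f_2).$$

Substitute $u=w-B(g_1+g_2)$. The vector $(w,g_1,g_2)$ then evolves with generator $(0\oplus M\oplus M)+E$. Up to factors of bounded norm, which include $\eta R$, every term of $E$ is $\eta^2R$, $RV$ or $V=(\eta-M)RV$. Eq. (S9) therefore gives

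$$\|E\|_1\le C\left(\eta^2\|R\|_1+\Theta/\eta\right). \tag{S10}$$

***Volume growth:*** At fixed $\eta$, the map $u\mapsto(w,g_1,g_2)$ and its left inverse are bounded uniformly in time. It therefore preserves Lyapunov exponents.

The logarithmic growth rate of a $k$-dimensional volume is the trace of the generator compressed to the corresponding $k$-plane. The antisymmetric part contributes nothing, so this rate is at most $\|E\|_1$. The sum of the positive exponents is thus at most the time average of $\|E\|_1$.

Now average Eq. (S10) over the invariant Gibbs measure. Since $\langle\|R\|_1\rangle=3N\int\rho(d\omega)(\omega^2+\eta^2)^{-1/2}$, this proves Eq. (8).

***Temperature dependence:*** Let $m=\langle\mathbf L_\alpha^2\rangle\le36$. The bracket in Eq. (8) is at most $\eta+m/\eta^3$. Choosing $\eta=m^{1/4}$ gives $h\le Cm^{1/4}$.

To bound $m$, let $Z$ be the partition function with normalised measure on each sphere. Positivity of relative entropy gives $\langle H\rangle\le-T\ln Z$. Assigning three spins at $120^\circ$ to the three kagome sublattices gives a ground state.

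Restrict each of the $3N$ spins to lie within distance $\sqrt T$ of its direction in that state. This set has measure $(T/4)^{3N}$, and on it $H\le18NT$. Hence

$$m=\frac{2\langle H\rangle}{N}\le T\,[36+6\ln(4/T)],$$

which proves the second statement. ∎
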